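\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\Vol}{Vol}

\title[Many prescribed components by substitution]{Real algebraic hypersurfaces with many prescribed components: a proof by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth real projective variety of dimension $n$ with a real point, $D$ a very ample divisor and $\Sigma\subset\R^n$ a closed hypersurface. Using random polynomials, M.~Ancona proved that for large $m$ some member of $|mD|$ has at least $cm^n$ copies of $\Sigma$ among its real components, and he extended this to complete intersections. We give a short elementary proof of both statements: we substitute the equations of a grid of points into one fixed polynomial equation for $\Sigma$. The resulting constants do not depend on $X$ or $D$. The same substitution answers a question of Ancona on big divisors.
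\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the construction of real algebraic subvarieties with rich topology. Throughout, $X$ is a smooth irreducible projective variety over $\R$, of dimension $n\geq1$, with $X(\R)\neq\emptyset$. Divisors and members of linear systems are defined over $\R$. A closed manifold is smooth, compact, nonempty and without boundary, and it may be disconnected. Betti numbers are taken with coefficients in $\Z/2$.

\subsection{Betti numbers of real algebraic hypersurfaces}
Let $D$ be a very ample divisor on $X$. For a smooth $Z\in|mD|$, the Smith--Thom inequality \cite{thom} bounds the total Betti number of $Z(\R)$ by that of $Z(\C)$, which is $D^nm^n+O(m^{n-1})$. This bound is asymptotically attained in projective spaces \cite{itenbergviro} and in toric varieties \cite{bertrand}. For an arbitrary $X$, Ancona showed that its order of growth is attained by all the Betti numbers at once \cite[Theorem 1.1]{ancona}. We obtain this in the following form.

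\begin{thm}\label{thm betti}
There are $c>0$ and $m_0$, depending only on $n$, such that for every very ample divisor $D$ on $X$ and every $m\geq m_0$, some smooth $Z\in|mD|$ satisfies $b_i(Z(\R))\geq cm^n$ for all $0\leq i\leq n-1$.
\end{thm}

\subsection{Hypersurfaces with prescribed components}
The main theorem of \cite{ancona} also controls the diffeomorphism type of the components.

\begin{defn}
Given a closed manifold $\Sigma$ and a compact manifold $S$, let $\mathcal N_\Sigma(S)$ be the largest number of pairwise disjoint subsets of $S$ that are open, closed and diffeomorphic to $\Sigma$.
\end{defn}

For connected $\Sigma$ this counts the components of $S$ diffeomorphic to $\Sigma$. For disconnected $\Sigma$, each copy is a union of components.

\begin{thm}\label{thm hypersurfaces}
For every closed hypersurface $\Sigma\subset\R^n$ there is an integer $d\geq1$, depending only on $\Sigma$, with the following property. For every very ample divisor $D$ on $X$ and every $m\geq d$, some smooth $Z\in|mD|$ satisfies
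\[
\mathcal N_\Sigma(Z(\R))\geq\lfloor m/d\rfloor^n\geq(2d)^{-n}m^n .
\]
\end{thm}

This gives \cite[Theorem 1.3]{ancona} with $c=(2d)^{-n}$ and $m_0=d$. Theorem \ref{thm betti} is obtained by taking for $\Sigma$ a disjoint union of hypersurfaces diffeomorphic to $S^i\times S^{n-1-i}$, for $0\leq i\leq n-1$; see \eqref{quartic} for their equations.

The idea of the proof fits in one formula. Let $P$ be a polynomial of degree $d$ that cuts out a copy of $\Sigma$, let $q$ be a polynomial in one variable of degree $k$ with $k$ distinct real roots, and let $x_1,\dots,x_n$ be affine coordinates forming a chart of $X(\R)$. The equation
\begin{equation}\label{formula}
P\big(\lambda q(x_1),\dots,\lambda q(x_n)\big)=0,\qquad\lambda\gg1,
\end{equation}
has degree $dk$, and it defines a small copy of $\Sigma$ near each of the $k^n$ points of the grid $q(x_1)=\dots=q(x_n)=0$. Increasing $\lambda$ shrinks the copies without changing the degree, so no estimate uniform in $m$ is needed. Substitutions of this kind are well known in other problems, and we credit them in Section \ref{subsec related}.

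\subsection{Lagrangians in complex hypersurfaces}
Ancona observed that Theorem \ref{thm hypersurfaces} implies the following theorem of Gayet, whose proof is therefore simplified as well.

\begin{thm}[{\cite[Theorem 1.1]{gayet}}]
Let $\Sigma$ and $d$ be as in Theorem \ref{thm hypersurfaces}. Every smooth hypersurface of degree $m\geq d$ in $\C\P^n$, with the Fubini--Study form, contains $\lfloor m/d\rfloor^n$ pairwise disjoint Lagrangian submanifolds diffeomorphic to $\Sigma$.
\end{thm}

\begin{proof}
By Moser's argument, the smooth hypersurfaces of degree $m$ are all symplectomorphic (see \cite{gayet}). It thus suffices to treat the one given by Theorem \ref{thm hypersurfaces}. Its real locus is Lagrangian, because complex conjugation is antisymplectic.
\end{proof}

\subsection{Complete intersections with prescribed components}
Formula \eqref{formula} works equally well when $P$ has values in $\R^r$. We therefore prove directly the most general existence statement of Ancona \cite[Theorem 1.5]{ancona}, again with constants independent of $X$ and $D$.

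\begin{thm}\label{thm main}
Let $\Sigma\subset\R^n$ be a closed submanifold of codimension $r\geq1$ with trivial normal bundle. There is an integer $d\geq1$, depending only on $\Sigma\subset\R^n$, with the following property. For every very ample divisor $D$ on $X$ and every $m\geq d$, there are smooth $Z_1,\dots,Z_r\in|mD|$, meeting transversally, such that
\[
\mathcal N_\Sigma\big(Z_1(\R)\cap\dots\cap Z_r(\R)\big)\geq\lfloor m/d\rfloor^n\geq(2d)^{-n}m^n .
\]
\end{thm}

A closed hypersurface of $\R^n$ is two-sided, so Theorem \ref{thm hypersurfaces} is the case $r=1$.

\subsection{Organization of the paper}
Section \ref{section main} deduces Theorem \ref{thm main} from Proposition \ref{model}, a classical statement that provides a single copy of $\Sigma$ in $\R^n$. Section \ref{section model} proves that proposition. Besides calculus, these two sections use only tubular neighborhoods and the theorems of Weierstrass and Bertini. Section \ref{section comments}, on which the proof does not depend, treats big divisors and discusses earlier work.

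\section{The substitution and proof of the main result}\label{section main}
Fix $\Sigma\subset\R^n$ as in Theorem \ref{thm main}.

\subsection{One copy of $\Sigma$}
\begin{defn}
Let $K$ be a compact subset of a manifold and $f$ a smooth $\R^r$-valued map defined near $K$. We say that $f$ \emph{cuts out $\Sigma$ in $K$} if $K\cap f^{-1}(0)$ is a submanifold diffeomorphic to $\Sigma$ contained in the interior of $K$. It does so \emph{stably} if this holds for every smooth map sufficiently $C^1$-close to $f$ on $K$.
\end{defn}

Both notions are invariant under diffeomorphisms defined near $K$.

\begin{prop}[Seifert \cite{seifert}]\label{model}
Some polynomial map $P\colon\R^n\to\R^r$ stably cuts out $\Sigma$ in some compact set $K\subset\R^n$.
\end{prop}

A proof is given in Section \ref{section model}.

\subsection{Many copies of $\Sigma$}
\begin{proof}[Proof of Theorem \ref{thm main}]
Take $P$ and $K$ from Proposition \ref{model}, and let $d\geq1$ bound the degrees of the components of $P$. Fix $m\geq d$ and put $k=\lfloor m/d\rfloor$.

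\smallskip
\emph{Step 1: a grid.} Embed $X$ in $\P^N$ by $|D|$, with real coordinates $X_0,\dots,X_N$ such that $p=[1:0:\dots:0]$ lies in $X(\R)$. Put $x_i=X_i/X_0$. The differentials $dx_i$ span the cotangent space of $X(\R)$ at $p$. Hence, after renumbering, $(x_1,\dots,x_n)$ maps a neighborhood of $p$ in $X(\R)$ diffeomorphically onto a cube $I^n$, where $I$ is an open interval. Let $q$ be a real polynomial of degree $k$ with $k$ distinct roots in $I$. Then there are $k^n$ points at which the map
\[
\Phi=\big(q(x_1),\dots,q(x_n)\big)\colon X(\R)\setminus\{X_0=0\}\longrightarrow\R^n
\]
vanishes and has invertible differential.

\smallskip
\emph{Step 2: substitution.} These points have pairwise disjoint open neighborhoods $U_1,\dots,U_{k^n}$, each of which $\Phi$ maps diffeomorphically onto a neighborhood of $0$. Choose $\lambda>0$ so large that $K\subset\lambda\Phi(U_a)$ for all $a$. In the chart $\lambda\Phi$ of $U_a$, the map
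\[
f=P\circ(\lambda\Phi)
\]
is just $P$. So $f$ stably cuts out $\Sigma$ in each of the $k^n$ disjoint compact sets $K_a=U_a\cap(\lambda\Phi)^{-1}(K)$. The components of $f$ are polynomials in $x_1,\dots,x_n$ of degree at most $dk\leq m$. Thus $f=F/X_0^m$ for an $r$-tuple $F$ of real forms of degree $m$ in $X_0,\dots,X_N$.

\smallskip
\emph{Step 3: smoothing.} By Bertini's theorem \cite[II.8.18]{hartshorne}, the $r$-tuples of complex forms of degree $m$ that define smooth, transversally meeting hypersurfaces of $X(\C)$ form a nonempty Zariski open set. Its real points are dense among all real tuples, because a nonzero polynomial cannot vanish on a nonempty open set of real points. Choose such a real tuple $G$ so close to $F$ that $G/X_0^m$ still cuts out $\Sigma$ in every $K_a$. Let $Z_1,\dots,Z_r\in|mD|$ be the hypersurfaces it defines, and put $S=Z_1(\R)\cap\dots\cap Z_r(\R)$. Each $S\cap K_a$ is diffeomorphic to $\Sigma$. It is closed in $S$ since $K_a$ is compact, and open in $S$ since it lies in the interior of $K_a$. Therefore $\mathcal N_\Sigma(S)\geq k^n$.
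\end{proof}

\section{Proof of Proposition \ref{model}}\label{section model}
The argument is the standard one. We use the Weierstrass theorem in its $C^1$ form: on any compact subset of an open set $\Omega\subset\R^n$, a smooth function on $\Omega$ can be approximated by polynomials, uniformly together with its first derivatives \cite[\S1.6]{narasimhan}.

Since its normal bundle is trivial, $\Sigma$ has an open tubular neighborhood in $\R^n$ which we may identify with $\Sigma\times\R^r$. Let $B\subset\R^r$ be the closed unit ball, and put $K=\Sigma\times B$. Consider the smooth $\R^r$-valued maps $g$, defined near $K$, such that
\begin{equation}\label{contraction}
|y-g(z,y)|<\tfrac12\quad\text{and}\quad\|\mathrm{Id}-\partial_yg(z,y)\|<\tfrac12\qquad\text{for all }(z,y)\in K,
\end{equation}
where $\|\cdot\|$ is the operator norm.

Every such $g$ cuts out $\Sigma$ in $K$. Indeed, for each $z\in\Sigma$ the map $y\mapsto y-g(z,y)$ is a contraction of $B$ into its interior. So $g(z,\cdot)$ has exactly one zero $h(z)$ in $B$, and this zero is interior. As $\partial_yg$ is invertible, $h$ is smooth by the implicit function theorem. The set $K\cap g^{-1}(0)$ is the graph of $h$, which is diffeomorphic to $\Sigma$.

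Condition \eqref{contraction} is open for the $C^1$ norm on $K$, and the projection $(z,y)\mapsto y$ satisfies it. By the Weierstrass theorem, it is satisfied by some polynomial map $P\colon\R^n\to\R^r$, and then by all maps close to $P$. \qed

\section{Further comments and related work}\label{section comments}

\subsection{A question on big divisors}
For a divisor $D$ on $X$ and $0\leq i\leq n-1$, put
\[
v_i(D)=\limsup_{m\to\infty}\frac1{m^n}\sup_{Z\in|mD|}b_i(Z(\R)),\qquad
\Vol(D)=\limsup_{m\to\infty}\frac{n!}{m^n}\,h^0(mD).
\]
Here $Z$ may be singular, as $|mD|$ need not have smooth members. Ancona asks in \cite[Section 4.1]{ancona} whether all the $v_i(D)$ are positive when $D$ is big, that is, when $\Vol(D)>0$. Step 2 above only needs a map $\Phi$ with many nondegenerate real zeros. Replacing the grid by points in general position gives a positive answer.

\begin{prop}
If $D$ is big, then $v_i(D)\geq\Vol(D)/(4^nn!)$ for all $0\leq i\leq n-1$.
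\end{prop}

\begin{proof}
For all large $k$, the system $|kD|$ maps $X$ birationally onto a variety $Y$ spanning $\P^{h^0(kD)-1}$; see \cite[\S2.2]{lazarsfeld}. It thus identifies a dense Zariski open set $X^\circ\subset X$, free of base points, with an open subset of $Y$. Put $\ell=h^0(kD)-n$.

A general complex linear subspace of codimension $n$ has dimension $\ell-1$. It meets $Y$ transversally and only in $X^\circ$, and it is spanned by the intersection points (apply \cite[Proposition 18.10]{harris} $n$ times). Hence there are $\ell$ linearly independent points of $X^\circ(\C)$ whose span is transverse to $Y$ at each of them. This is a Zariski open condition on the $\ell$ points. As $X$ is smooth and irreducible with a real point, $X(\R)$ is Zariski dense, so we may take the points real. The equations of their span are real sections $s_1,\dots,s_n$ of $\mathcal O(kD)$. Let $s_0$ be a real section vanishing at none of the $\ell$ points. Then $\Phi=(s_1/s_0,\dots,s_n/s_0)$ vanishes with invertible differential at each of them.

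Now take
\begin{equation}\label{quartic}
P(u,w)=(|u|^2-2)^2+|w|^2-1,\qquad(u,w)\in\R^{i+1}\times\R^{n-1-i}.
\end{equation}
The map $(u,w)\mapsto\big(u/|u|,(|u|^2-2,w)\big)$ is a diffeomorphism from $P^{-1}(0)$ onto $S^i\times S^{n-1-i}$. As in Step 2, for large $\lambda$ the real zero locus of the nonzero section $s_0^4P(\lambda\Phi)$ of $\mathcal O(4kD)$ contains $\ell$ disjoint open and closed copies of this manifold. Its $i$-th Betti number is therefore at least $h^0(kD)-n$. Divide by $(4k)^n$ and let $k\to\infty$.
\end{proof}

\subsection{Comments on earlier constructions}\label{subsec related}
The proof in \cite{ancona} puts a Gaussian measure on the forms of degree $m$. It uses H\"ormander's asymptotics of the spectral function to find the limit of their covariance at scale $1/m$. It then applies theorems of Lerario and Stecconi on the convergence and support of Gaussian fields, determines the support of the limit field by Fourier analysis, and concludes by a packing argument. Steps 1 and 2 replace all of this. Our remaining ingredients, namely polynomial approximation, stability of a regular zero set and Bertini's theorem, appear in \cite{ancona} too. The probabilistic method also bounds the \emph{expected} value of $\mathcal N_\Sigma$ from below \cite[Theorem 2.3]{ancona}, whereas the present argument concerns existence only.

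Several earlier ideas are close to formula \eqref{formula}. The grid of $k^n$ points is the classical example for the order of growth of real Betti numbers \cite{milnor}. Its familiar thickening $\sum_iq(x_i)^2=\varepsilon$ is the case of \eqref{formula} in which $\Sigma$ is a round sphere. Gayet and Welschinger \cite{gw} implant a rescaled polynomial model of $\Sigma$ in an arbitrary $X$ by means of peak sections, which gives on the order of $m^{n/2}$ copies. Substituting a one-variable polynomial in each coordinate underlies Chmutov's hypersurfaces with many nodes \cite[p.~419]{agv}. It is also how limit cycles of planar vector fields are replicated by Christopher and Lloyd \cite{cl} and, with Chebyshev and more general polynomials, by Eshkobilov, Kadyrov and Mamayusupov \cite{ekm}. The contribution of this note is the observation that such a substitution, applied to Seifert's model in a single chart of $X$, proves Ancona's theorems in full.

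\end{document}
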